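\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A Zero--Two Law with Optimal Rate]{A Zero--Two Law with Optimal Rate for Contractive Semigroups on Real $L^p$-Spaces}
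\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in[1,\infty]\setminus\{2\}$ and $\alpha=1+\min\{p,p'\}$. We prove that every contractive $C_0$-semigroup on a real $L^p$-space satisfies a zero--two law whose first alternative comes with the rate $t^{-1/\alpha}$. In particular, $\|e^{(t+1)A}-e^{tA}\|=O(t^{-1/\alpha})$ if the semigroup is eventually norm continuous. Moreover, either the spectrum of $A$ contains $i\bbR$, or $\|R(is,A)\|=O(|s|^{-\alpha})$ as $s\to0$. Positivity is not assumed, and the exponents are optimal for each $p$, even for bounded generators.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Spectral conditions which make a bounded $C_0$-semigroup $(e^{tA})_{t\ge0}$ converge usually say nothing about the speed of convergence. It is thus natural to look for classes of semigroups in which a rate comes for free. Gl\"uck \cite[Theorem 1.1]{G16} proved that an eventually norm continuous, contractive semigroup on a real $L^p$-space, $p\notin\{1,2,\infty\}$, satisfies $\sigma(A)\cap i\bbR\subset\{0\}$ and therefore converges strongly. His proof uses ultra powers and yields no estimate.

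We show that the geometry of $L^p$ also dictates a rate, and we determine it. Throughout, $X\ne\{0\}$ is a real-valued $L^p$-space over an arbitrary measure space, and
\[
p\in[1,\infty]\setminus\{2\},\qquad \tfrac1p+\tfrac1{p'}=1,\qquad \alpha:=1+\min\{p,p'\}\in[2,3).
\]
Our two main results need no regularity assumption.

\begin{theorem}\label{thm:A}
A contractive $C_0$-semigroup $(e^{tA})_{t\ge0}$ on $X$ has exactly one of the following properties:
\begin{itemize}
\item[(i)] $\sup_{0\le h\le1}\|e^{(t+h)A}-e^{tA}\|=O(t^{-1/\alpha})$ as $t\to\infty$.
\item[(ii)] For almost every $h>0$ we have $\|e^{(t+h)A}-e^{tA}\|=2$ for all $t\ge0$.
\end{itemize}
Eventually norm continuous semigroups satisfy \textup{(i)}. For each $p$ the rate in \textup{(i)} is attained by a semigroup with bounded generator.
\end{theorem}

This follows from Theorem \ref{thm:law}, Corollary \ref{cor:enc} and Theorem \ref{thm:sharp}. The next result is contained in Corollary \ref{cor:sg} and Theorem \ref{thm:sharp}.

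\begin{theorem}\label{thm:B}
Let $(e^{tA})_{t\ge0}$ be a contractive $C_0$-semigroup on $X$. If $i\bbR\not\subset\sigma(A)$, then $is\notin\sigma(A)$ for all small real $s\neq0$, and
\[
\|R(is,A)\|=O(|s|^{-\alpha})\qquad(s\to0).
\]
The exponent is optimal for each $p$. If $\sigma(A)\cap i\bbR$ is bounded, then it is contained in $\{0\}$, and for $1<p<\infty$ the semigroup converges strongly.
\end{theorem}

The general form of Gl\"uck's result \cite[Theorem 4.5]{G16} only requires the semigroup to be \emph{uniformly asymptotically contractive}, that is, $\limsup_{t\to\infty}\|e^{tA}\|\le1$. For this class we obtain both theorems with an arbitrarily small loss in the exponent, and for $p<\infty$ we show that the loss cannot be avoided. This includes a positive answer to the question on $L^1$ in \cite[Remarks 4.8]{G16}. We also prove versions for single operators.

Let us place the results in the literature. The use of non-Hilbert geometry in the spectral theory of contractions goes back to Krasnosel'ski{\u\i} and Lyubich; see \cite{Lyubich} and the discussion in \cite{G16}. Two related dimension-free estimates are the positivity of the numerical index of real $L^p$ \cite{MMP} and the bound on generators in \cite[Theorem 3.1]{G20}. We shall see that $\sigma(A)\cap i\bbR$ is stable under odd multiples. The corresponding fact for contractions on $L^1$ is classical \cite[Corollary 2 to Theorem V.7.5]{Schaefer}, as is cyclicity for bounded positive semigroups \cite[Section C-III.2]{Nagel}. Our main point is the quantitative form of this phenomenon.

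The zero--two law for positive contractions on $L^1$ is due to Ornstein and Sucheston \cite{OS}. For positive contractions on $L^p$ see \cite{Zaharopol,KT}. The form of Theorem \ref{thm:A}, with an exceptional null set, is modelled on Winkler's law for Markov processes \cite{Winkler}. The Katznelson--Tzafriri theorem \cite{KT} says that $\|T^n(I-T)\|\to0$ if $T$ is power-bounded and $\sigma(T)\cap\bbT\subset\{1\}$, where $\bbT$ is the unit circle. In general this decay can be arbitrarily slow \cite{AR}. Known rates rest on further hypotheses; see \cite{Dungey} for the rate $n^{-1/2}$ and \cite{BS} for a survey. Seifert \cite{Seifert} derived rates from resolvent bounds, with a logarithmic loss that is necessary on general Banach spaces. Here the resolvent bound is a conclusion, and no logarithm appears.

In Section \ref{sec:key} we prove the inequality on which all upper bounds rest. Section \ref{sec:res} treats the resolvent, Section \ref{sec:law} the zero--two law, and Section \ref{sec:opt} optimality.

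We end with some conventions. The complex-valued $L^p$-space with its usual norm is denoted by $X_\bbC$. An operator in $\calL(X)$ is identified with its extension to $X_\bbC$, and spectra refer to this extension. Both operators have the same norm: for $p<\infty$ the mean of $\|\im(e^{-i\psi}z)\|^p$ over $\psi\in[0,2\pi]$ is a fixed multiple of $\|z\|^p$, and for $p=\infty$ one takes the supremum instead. Uniform asymptotic contractivity of a single operator refers to its powers. The letters $c,C$ denote positive constants which may change from line to line.

If $p>2$, then $X'$ is a real $L^{p'}$-space (for $p=\infty$ by Kakutani's representation theorem). The adjoint of a $C_0$-semigroup on $X$ is again strongly continuous, because $X$ is reflexive if $p<\infty$, and every $C_0$-semigroup on $L^\infty$ has a bounded generator \cite{Lotz}. Spectra, operator norms and $\alpha$ are unchanged by duality. Hence \emph{we may assume $1\le p<2$, so that $\alpha=p+1$, in proving statements about them.}

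\section{An estimate for contractions on $L^p$}\label{sec:key}

In this section $1\le p<2$. For $\zeta=re^{i\vartheta}\in\bbC$ with $r\ge0$, and for $j\in\bbN$, set $\zeta^{[j]}:=re^{ij\vartheta}$. We apply this operation pointwise to functions; it preserves the norm. For $\lambda\in\bbT$ and $\zeta,\zeta'\in\bbC$ we have
\begin{equation}\label{eq:lip}
(\lambda\zeta)^{[j]}=\lambda^j\zeta^{[j]}\qquad\text{and}\qquad|\zeta^{[j]}-\zeta'^{[j]}|\le j|\zeta-\zeta'|.
\end{equation}
The inequality follows from $|re^{i\vartheta}-r'e^{i\vartheta'}|^2=(r-r')^2+4rr'\sin^2\frac{\vartheta-\vartheta'}2$. For a unit vector $w\in X_\bbC$ let
\[
\varphi_w(v):=\int_{\{w\neq0\}} v\,\overline w\,|w|^{p-2}\,d\mu\qquad(v\in X_\bbC).
\]
This functional has norm one, and $\varphi_w(w)=1$.

\begin{proposition}\label{prop:key}
There is a constant $C_0=C_0(p)$ with the following property. Let $S\in\calL(X)$ be a contraction, let $z,w\in X_\bbC$ be unit vectors and put
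\[
d_j:=1-\re\varphi_{w^{[j]}}(Sz^{[j]})\in[0,2].
\]
Then, for every $k\in\bbN$,
\[
\frac1k\sum_{j<2k,\ j\text{ odd}}d_j\le C_0\big(k^\alpha\|Sz-w\|\big)^{1/2}.
\]
\end{proposition}

For $z=w$ this may be read as a stable version of the description of the ranges of contractive projections by Ando \cite{Ando} and Tzafriri \cite{Tzafriri}. The proof tests $S$ on functions which have been damped near their zeros. The assumption $p\ne2$ enters through the following lemma, where $J(a):=|a|^{p-1}\sgn a$ for $a\in\bbR$ and $J(0):=0$.

\begin{lemma}\label{lem:fourier}
There is $c>0$ such that $b_j:=\frac1{2\pi}\int_0^{2\pi}\sin(jx)J(\sin x)\,dx\ge cj^{-p}$ for all odd $j\in\bbN$.
\end{lemma}

\begin{proof}
For odd $j$ we have $b_j=\frac1\pi\int_0^\pi\sin(jx)\sin^{p-1}x\,dx$, so $b_1>0$. Integrating the derivative of $\sin^px\,\sin((j+1)x)$ over $[0,\pi]$ gives
\[
p(b_{j+2}+b_j)+(j+1)(b_{j+2}-b_j)=0,\qquad\text{that is,}\qquad b_{j+2}=\frac{j+1-p}{j+1+p}\,b_j.
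\]
Since $p<2$, all $b_j$ are positive. The quotient of consecutive terms of $j^pb_j$ is $1+O(j^{-2})$, so this sequence has a positive limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
All sums run over the odd $j\in[1,2k]$.

(a) Put $\eta:=\|Sz-w\|$, write $z=re^{i\vartheta}$ and $w=\rho e^{i\omega}$, and fix $\delta\in(0,1]$. Consider the normalised Fej\'er kernel
\[
Q(x):=\Big(\frac{\sin kx}{k\sin x}\Big)^2\in[0,1],\qquad Q(x)\sin x=\frac1{k^2}\sum_j\sin jx.
\]
For $\psi\in[0,2\pi]$ define elements of $X$ by
\begin{gather*}
f_\psi:=\im(e^{-i\psi}z)=r\sin(\vartheta-\psi),\qquad g_\psi:=\im(e^{-i\psi}w)=\rho\sin(\omega-\psi),\\
h_\psi:=\delta Q(\vartheta-\psi)f_\psi=\frac{\delta}{k^2}\sum_j\im(e^{-ij\psi}z^{[j]}).
\end{gather*}
For $a\in[0,1]$ concavity gives $(1-a)^{p-1}\le1-(p-1)a$, and so $(1-a)^p\le1-pa+a^2$. Hence
\[
\|f_\psi-h_\psi\|^p\le\|f_\psi\|^p-p\langle h_\psi,Jf_\psi\rangle+\delta^2\int|f_\psi|^pQ(\vartheta-\psi)^2\,d\mu.
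\]
On the other hand, contractivity of $S$ and convexity of $|\cdot|^p$ yield
\[
\|f_\psi-h_\psi\|^p\ge\|Sf_\psi-Sh_\psi\|^p\ge\|g_\psi\|^p+p\langle Sf_\psi-g_\psi,Jg_\psi\rangle-p\langle Sh_\psi,Jg_\psi\rangle.
\]
As $S$ is real, $\|Sf_\psi-g_\psi\|\le\eta$; moreover $\|Jg_\psi\|_{p'}\le1$. Therefore
\begin{multline}\label{eq:test}
p\big(\langle h_\psi,Jf_\psi\rangle-\langle Sh_\psi,Jg_\psi\rangle\big)\\
\le\|f_\psi\|^p-\|g_\psi\|^p+p\eta+\delta^2\int|f_\psi|^pQ(\vartheta-\psi)^2\,d\mu.
\end{multline}

(b) We average \eqref{eq:test} over $\psi$. Fubini's theorem applies since $z$ and $w$ have $\sigma$-finite supports. The means of $\|f_\psi\|^p$ and $\|g_\psi\|^p$ agree. The mean of the last integral is
\[
\frac1{2\pi}\int_0^{2\pi}|\sin x|^pQ(x)^2\,dx\le C\int_0^\infty x^p\min\{1,(kx)^{-4}\}\,dx\le Ck^{-\alpha}.
\]
Since $J(\sin x)$ is odd in $x$, we have for every $\zeta\in\bbC$
\[
\frac1{2\pi}\int_0^{2\pi}\im(e^{-ij\psi}\zeta)\,J(\sin(\omega-\psi))\,d\psi=b_j\re(e^{-ij\omega}\zeta).
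\]
Now $Sh_\psi=\delta k^{-2}\sum_j\im(e^{-ij\psi}Sz^{[j]})$, so the mean of $\langle Sh_\psi,Jg_\psi\rangle$ equals $\delta k^{-2}\sum_jb_j(1-d_j)$. In the same way, the mean of $\langle h_\psi,Jf_\psi\rangle$ equals $\delta k^{-2}\sum_jb_j$. We obtain
\[
\frac{\delta}{k^2}\sum_jb_jd_j\le\eta+C\delta^2k^{-\alpha}.
\]

(c) As $d_j\ge0$, Lemma \ref{lem:fourier} gives $\frac1k\sum_jd_j\le C(k^\alpha\eta/\delta+\delta)$. If $0<k^\alpha\eta\le1$, choose $\delta=(k^\alpha\eta)^{1/2}$. If $\eta=0$, let $\delta\to0$. If $k^\alpha\eta>1$, use $d_j\le2$.
\end{proof}

\section{The resolvent on the imaginary axis}\label{sec:res}

\subsection{Comparison of frequencies}

We treat continuous and discrete time together. Let $(T_u)$ be either a bounded $C_0$-semigroup $(e^{uA})_{u\ge0}$ on $X$ or the sequence $(T^u)_{u\in\bbN_0}$ of powers of a power-bounded operator on $X$. Put $M:=\sup_u\|T_u\|$ and, for $s\in\bbR$,
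\[
m(s):=\|R(is,A)\|\qquad\text{or}\qquad m(s):=\|R(e^{is},T)\|,
\]
with the value $\infty$ at spectral points. Since the operators are real, $m(-s)=m(s)$.

\begin{theorem}\label{thm:comp}
There is $\kappa=\kappa(p)>0$ with the following property. Let $k\in\bbN$, let $\Lambda$ be a non-empty set of odd integers in $[1,2k]$, and put $\eta:=\kappa(|\Lambda|/k)^2k^{-\alpha}$. If $u_0\ge0$ and $\|T_u\|\le1+\eta$ for all $u\ge u_0$, then
\[
m(s)\le\frac{2M}{\eta}\Big(u_0+6M\max_{j\in \Lambda}m(js)\Big)\qquad(s\in\bbR).
\]
\end{theorem}

\begin{proof}
Let $p<2$ and $\kappa:=1/(8C_0^2)$. We may assume that $m_\Lambda:=\max_{j\in \Lambda}m(js)$ is finite. Choose $N$ with $u_0+4Mm_\Lambda<N\le u_0+6Mm_\Lambda$. In discrete time we take $N$ to be an integer, which is possible since then $m\ge1/(2M)$.

Let $V_\xi$ be the mean of $e^{-i\xi u}T_u$ over $N\le u<2N$. The operator $(i\xi-A)V_\xi$, respectively $(e^{i\xi}-T)V_\xi$, telescopes and has norm at most $2M/N$. Hence $\|V_{js}\|<1/2$ for $j\in \Lambda$.

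Suppose that $m(s)>2MN/\eta$. Boundary points of the spectrum are approximate eigenvalues, so in every case there is a unit vector $z$ for which $(is-A)z$, respectively $(e^{is}-T)z$, has norm at most $\eta/(2MN)$. Then $\|T_uz-e^{isu}z\|\le\eta$ for $u\le2N$.

For $N\le u<2N$ apply Proposition \ref{prop:key} to $S=T_u/(1+\eta)$ and $w=e^{isu}z$. Here $\|Sz-w\|\le2\eta$ and $\varphi_{w^{[j]}}=e^{-ijsu}\varphi_{z^{[j]}}$. Discarding the terms with $j\notin \Lambda$ and averaging over $u$, we find
\[
\frac1k\sum_{j\in \Lambda}\Big(1-\frac{\re\varphi_{z^{[j]}}(V_{js}z^{[j]})}{1+\eta}\Big)\le C_0(2k^\alpha\eta)^{1/2}=\frac{|\Lambda|}{2k}.
\]
This is impossible, since each summand exceeds $1/2$.
\end{proof}

\subsection{$C_0$-semigroups}

\begin{corollary}\label{cor:sg}
Let $(e^{tA})_{t\ge0}$ be a uniformly asymptotically contractive $C_0$-semigroup on $X$.
\begin{itemize}
\item[(a)] If $is\in\sigma(A)\cap i\bbR$, then $ijs\in\sigma(A)$ for all odd $j\in\bbZ$.
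\item[(b)] If $\sigma(A)\cap i\bbR$ is bounded, then it is contained in $\{0\}$. If also $1<p<\infty$, then $e^{tA}$ converges strongly as $t\to\infty$.
\item[(c)] If $i\bbR\not\subset\sigma(A)$, then $m(s)=O(|s|^{-\beta})$ as $0\ne s\to0$ for every $\beta>\alpha$. If the semigroup is contractive, this also holds for $\beta=\alpha$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) For $j>0$ apply Theorem \ref{thm:comp} with $k=j$ and $\Lambda=\{j\}$. Then use that $m$ is even.

(b) The first claim follows from (a). A bounded $C_0$-semigroup on a reflexive space with $\sigma(A)\cap i\bbR\subset\{0\}$ converges strongly \cite[Corollary 2.6]{AB}.

(c) If $m(s_n)=\infty$ for a null sequence of non-zero $s_n$, then the odd multiples of the $s_n$ are dense in $\bbR$, and (a) gives $i\bbR\subset\sigma(A)$. So $m$ is finite and continuous on some interval $(0,s_0]$.

There are at least $k/2$ odd integers in $[k,2k]$. Taking these for $\Lambda$, we get
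\begin{equation}\label{eq:scale}
m(s)\le C_1k^\alpha\Big(u_0(k)+\sup_{ks\le\xi\le2ks}m(\xi)\Big)\qquad(s>0,\ k\in\bbN),
\end{equation}
where $C_1$ depends only on $p$ and $M$. For a contractive semigroup $u_0(k)=0$, and the choice $k=\lfloor s_0/(2s)\rfloor$ gives $m(s)\le Cs^{-\alpha}\sup_{[s_0/4,s_0]}m$ for $0<s\le s_0/2$.

In the general case fix $k\ge2$ with $C_1k^\alpha\le k^\beta/2$, and let $m_n$ be the supremum of $m$ over $[s_0k^{-n},s_0]$. Applying \eqref{eq:scale} for $s\le s_0/(2k)$, we obtain $m_n\le C+\frac12k^\beta m_{n-1}$ with $C$ independent of $n$. Thus $k^{-n\beta}m_n$ is bounded.
\end{proof}

Even multiples cannot be included in (a). Indeed, for $p<\infty$ the shift on the locally $p$-integrable functions with $f(x+\pi)=-f(x)$ has $\sigma(A)=i(2\bbZ+1)$. The shift on $L^p(\bbR)$ shows that $i\bbR\subset\sigma(A)$ can occur.

\subsection{Single operators}

In \cite[Theorem 4.10]{G16} the set $\sigma(T)\cap\bbT$ is assumed to be finite, and a weaker hypothesis is asked for. One gap in the circle suffices.

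\begin{corollary}\label{cor:op}
Let $T\in\calL(X)$ be uniformly asymptotically contractive with $\bbT\not\subset\sigma(T)$. Then $\sigma(T)\cap\bbT$ is a finite set of roots of unity, and $m$ satisfies the estimates in Corollary \ref{cor:sg}\textup{(c)}.
\end{corollary}

\begin{proof}
Let $\lambda\in\sigma(T)\cap\bbT$. As above, $\sigma(T)$ contains all odd powers of $\lambda$, that is, a coset of the group generated by $\lambda^2$. If $\sigma(T)$ misses an open arc of length $\ell$, this group therefore has order at most $2\pi/\ell$. This proves the first claim. The proof of Corollary \ref{cor:sg}(c) now applies unchanged.
\end{proof}

\section{The zero--two law}\label{sec:law}

In this section $\gamma$ is any number in $(0,1/\alpha)$. If the semigroup or operator in question is contractive, we also allow $\gamma=1/\alpha$.

\subsection{$C_0$-semigroups}

\begin{theorem}\label{thm:law}
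A uniformly asymptotically contractive $C_0$-semigroup $(e^{tA})_{t\ge0}$ on $X$ has exactly one of the following properties:
\begin{itemize}
\item[(i)] There is $C$ such that $\|e^{(t+h)A}-e^{tA}\|\le C(1+h)(1+t)^{-\gamma}$ for all $t,h\ge0$.
\item[(ii)] For almost every $h>0$ we have $\bbT\subset\sigma(e^{hA})$ and $\|e^{(t+h)A}-e^{tA}\|\ge2$ for all $t\ge0$.
\end{itemize}
\end{theorem}

We first record two consequences. Following \cite{MM}, a semigroup with growth bound $\omega>-\infty$ is called \emph{norm continuous at infinity} if
\[
\lim_{t\to\infty}\limsup_{h\to0}\|e^{(t+h)(A-\omega)}-e^{t(A-\omega)}\|=0.
\]

\begin{corollary}\label{cor:enc}
Suppose that the semigroup in Theorem \ref{thm:law} is eventually norm continuous or norm continuous at infinity. Then \textup{(i)} holds, $\sigma(A)\cap i\bbR\subset\{0\}$, and $\|e^{tA}AR(1,A)\|=O(t^{-\gamma})$. In particular $\|e^{tA}x\|=O(t^{-\gamma})$ for each $x$ in the range of $A$.
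\end{corollary}

\begin{proof}
Whether $\omega<0$ or $\omega=0$, there is $t$ with $\|e^{(t+h)A}-e^{tA}\|<2$ for all small $h>0$. So (ii) fails and (i) holds. If $is\in\sigma(A)\cap i\bbR$, then $|e^{ish}-1|\le\|e^{(t+h)A}-e^{tA}\|$ for all $t,h\ge0$, whence $s=0$. Finally, $AR(1,A)=\int_0^\infty e^{-h}(e^{hA}-I)\,dh$ in the strong sense.
\end{proof}

For bounded generators, and so for matrices of any size, the constant is universal.

\begin{corollary}\label{cor:bdd}
There is $C=C(p)$ such that every $A\in\calL(X)$ which generates a contractive semigroup satisfies
\[
\|Ae^{tA}\|\le C\|A\|^{1-1/\alpha}t^{-1/\alpha}\quad(t>0),\qquad|\lambda|^\alpha\le C\|A\|^{\alpha-1}|\re\lambda|\quad(\lambda\in\sigma(A)).
\]
\end{corollary}

Theorem \ref{thm:law} and Corollary \ref{cor:bdd} are proved in Subsection \ref{sub:proofs}.

\subsection{Single operators}

\begin{theorem}\label{thm:op}
Let $T\in\calL(X)$.
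\begin{itemize}
\item[(a)] If $T$ is a contraction with $\sigma(T)\cap\bbT\subset\{1\}$, then
\[
\|T^n(I-T)\|\le C(1+n)^{-1/\alpha}\qquad(n\in\bbN_0).
\]
The constant depends only on $p$ and on an upper bound $K$ for $\|R(e^{i\xi},T)\|$, $\frac14\le|\xi|\le\pi$.
\item[(b)] If $T$ is uniformly asymptotically contractive and $\bbT\not\subset\sigma(T)$, then there is $d\in\bbN$ with $\|T^{n+d}-T^n\|=O(n^{-\gamma})$.
\end{itemize}
\end{theorem}

The resolvent bound alone would give (a) only up to a logarithm. To avoid this loss we apply Proposition \ref{prop:key} to whole orbits. In the next two lemmas, $p<2$, the operator $T$ is as in (a), and constants depend only on $p$ and $K$. The space $Y:=\ell^p(\bbZ;X_\bbC)$ is again an $L^p$-space. We let $T$ act coordinatewise on it, and we denote by $D$ the shift $(Dv)_l=v_{l+1}$, an isometry which commutes with $T$.

\begin{lemma}\label{lem:band}
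There are $c>0$ and $\kappa_1\in(0,1)$ such that, for $0<|\theta|\le\pi$ and $v\in Y$,
\[
\|Dv-e^{i\theta}v\|\le\kappa_1|\theta|\,\|v\|\quad\Longrightarrow\quad\|Dv-Tv\|\ge c|\theta|^\alpha\|v\|.
\]
\end{lemma}

\begin{proof}
Put $N:=\lceil8K\rceil$ and $\kappa_1:=1/(4N)$. Let $\|v\|=1$ and $\varepsilon:=\|Dv-Tv\|$. If $|\theta|\ge\frac14$, then
\[
1\le K\|(e^{i\theta}-T)v\|\le K(\kappa_1\pi+\varepsilon)\le\tfrac12+K\varepsilon,
\]
which suffices.

Let $|\theta|<\frac14$ and $k:=\lfloor1/(2|\theta|)\rfloor$. The real contraction $S:=\frac1N\sum_{u=0}^{N-1}T^uD^{-u}$ satisfies $\|Sv-v\|\le N\varepsilon$. Let $j\in[k,2k]$ be odd, so that $\frac14\le j|\theta|\le1$. Since $Dv^{[j]}=(Dv)^{[j]}$, \eqref{eq:lip} gives $\|Dv^{[j]}-e^{ij\theta}v^{[j]}\|\le\kappa_1$. Therefore
\[
\|Sv^{[j]}\|\le\Big\|\frac1N\sum_{u=0}^{N-1}e^{-iuj\theta}T^u\Big\|+N\kappa_1\le\frac{2K}N+\frac14\le\frac12.
\]
In Proposition \ref{prop:key} with $z=w=v$ we thus have $d_j\ge\frac12$ for at least $k/2$ indices. Hence $\frac14\le C_0(k^\alpha N\varepsilon)^{1/2}$, and so $\varepsilon\ge c|\theta|^\alpha$.
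\end{proof}

\begin{lemma}\label{lem:interp}
For all $v\in Y$ and $0<\delta\le1$ we have
\[
\|Dv-v\|\le C\big(\delta\|v\|+\delta^{1-\alpha}\|Dv-Tv\|\big).
\]
\end{lemma}

\begin{proof}
(a) For a Lipschitz function $\chi(x)=\sum_nc_ne^{inx}$ on $\bbR/2\pi\bbZ$ put $\chi(D):=\sum_nc_nD^n$. This calculus is multiplicative and commutes with $T$. If $\chi$ is supported in an interval of length $\ell<2\pi$, then
\begin{equation}\label{eq:wiener}
\|\chi(D)\|\le\sum_n|c_n|\le C_2\,\ell\operatorname{Lip}(\chi)
\end{equation}
with an absolute constant $C_2$. To see this, use $|c_n|\le\ell^2\operatorname{Lip}(\chi)$ for $|n|\le2\pi/\ell$. For the other $n$ use the Cauchy--Schwarz inequality and Parseval's identity for $\chi'$.

Suppose that $\chi$ is supported in $[\theta-r,\theta+r]$ with $r\le1$. Let $\tilde\chi$ be the trapezoid function which is $1$ on this interval and has support $[\theta-2r,\theta+2r]$. Applying \eqref{eq:wiener} to $(e^{ix}-e^{i\theta})\tilde\chi(x)$, whose Lipschitz constant is at most $3$, we get
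\begin{equation}\label{eq:bern}
\|(D-e^{i\theta})\chi(D)v\|\le12C_2r\,\|\chi(D)v\|.
\end{equation}

(b) Fix $q\in(\frac12,1)$ with $\pi(q^{-1}-1)\le1$ and $12C_2(q^{-1}-1)\le\kappa_1$. Let $L$ be the least integer with $\pi q^L\le\delta$. Consider the nodes $\pm\pi q^l$, $0\le l\le L$, in $\bbR/2\pi\bbZ$. For a node $\theta$ with $|\theta|>\delta$, let $\chi_\theta$ be $1$ at $\theta$, zero at all other nodes, and affine in between. Put $\chi_*:=1-\sum_\theta\chi_\theta$.

The function $\chi_\theta$ is supported within distance $(q^{-1}-1)|\theta|$ of $\theta$, and its Lipschitz constant is at most $1/((1-q)|\theta|)$. So $\|\chi_\theta(D)\|\le4C_2$ by \eqref{eq:wiener}. By \eqref{eq:bern}, Lemma \ref{lem:band} applies to $v_\theta:=\chi_\theta(D)v$. Consequently
\[
\|(D-I)v_\theta\|\le2|\theta|\,\|v_\theta\|\le C|\theta|^{1-\alpha}\|Dv-Tv\|.
\]
As $\alpha>1$, the sum of $|\theta|^{1-\alpha}$ over these nodes is at most $C\delta^{1-\alpha}$. Finally, $(e^{ix}-1)\chi_*(x)$ is supported in $[-2\delta,2\delta]$ and has Lipschitz constant at most $1+1/(1-q)$. Thus $\|(D-I)\chi_*(D)\|\le C\delta$, and the lemma follows.
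\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
(a) Let $p<2$, $n\in\bbN$ and $\|x\|=1$. Define $v\in Y$ by $v_l:=a_lT^lx$ for $0\le l\le2n$, where $a_l:=1-|l-n|/n$, and by $v_l:=0$ otherwise. Then $(Dv-Tv)_l=(a_{l+1}-a_l)T^{l+1}x$ for $0\le l<2n$, and all other coordinates vanish. Hence
\[
\|v\|\le(2n)^{1/p},\qquad\|Dv-Tv\|\le(2n)^{1/p}/n.
\]
At least $n$ of the $a_l$ are $\ge\frac12$, and $\|T^l(I-T)x\|$ is non-increasing in $l$. Lemma \ref{lem:interp} therefore gives
\[
\tfrac12n^{1/p}\|T^{2n}(I-T)x\|\le\|v-Dv\|+\|Dv-Tv\|\le Cn^{1/p}\big(\delta+\delta^{1-\alpha}/n\big).
\]
Choosing $\delta=n^{-1/\alpha}$ proves (a).

(b) By Corollary \ref{cor:op} there is $d$ such that $U:=T^d$ satisfies $\sigma(U)\cap\bbT\subset\{1\}$. It is enough to show that $\|U^n(I-U)\|=O(n^{-\gamma})$. For contractions this is (a), and it is trivial if $1\notin\sigma(U)$.

Otherwise fix $\beta\in(\alpha,1/\gamma)$. Corollary \ref{cor:op} gives $\|R(e^{is},U)\|=O(|s|^{-\beta})$. By \cite[Theorem 2.11]{Seifert}, a power-bounded operator with $\sigma(U)\cap\bbT=\{1\}$ and this resolvent bound satisfies $\|U^n(I-U)\|=O((\log n/n)^{1/\beta})$.
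\end{proof}

\subsection{Proofs of the semigroup results}\label{sub:proofs}

\begin{proof}[Proof of Theorem \ref{thm:law}]
The two properties exclude each other. For $h\in\bbR$ set
\[
F(h):=\sup_{t\ge0}\,(1+t)^\gamma\|e^{(t+|h|)A}-e^{tA}\|\in[0,\infty].
\]
By strong continuity, $F$ is lower semicontinuous. The triangle inequality gives $F(h_2\pm h_1)\le F(h_1)+F(h_2)$ for $0\le h_1\le h_2$; for the difference, insert the term $e^{(t+h_2)A}$. So $F$ is even and subadditive.

Suppose that $\{F<\infty\}$ has positive measure. Then so does $\{F\le n\}$ for some $n$, and Steinhaus' theorem shows that $F\le2n$ near $0$. Subadditivity now yields (i).

Suppose that $\{F<\infty\}$ is a null set. If $h>0$ and $\bbT\not\subset\sigma(e^{hA})$, then Theorem \ref{thm:op}(b) and boundedness of the semigroup give $F(dh)<\infty$ for some $d\in\bbN$. Hence $\bbT\subset\sigma(e^{hA})$ for almost every $h>0$. For such $h$ and $nh\ge t$, the fact that $-1\in\sigma(e^{hA})$ implies
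\[
2\le\|e^{nhA}(e^{hA}-I)\|\le\|e^{(nh-t)A}\|\,\|e^{(t+h)A}-e^{tA}\|.
\]
Letting $n\to\infty$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bdd}]
By scaling we may assume that $\|A\|=\frac1{20}$. Put $T:=e^A$. Corollary \ref{cor:sg}(b) gives $\sigma(T)\cap\bbT\subset\{1\}$. Since $\|T-I\|\le\frac1{20}$ and $|e^{i\xi}-1|>\frac15$ for $\frac14\le|\xi|\le\pi$, Theorem \ref{thm:op}(a) applies with $K=7$. Moreover $T-I=AW$ with $W=\int_0^1e^{uA}\,du$, and $\|W-I\|\le\frac1{40}$. This proves the first estimate. For the second, use $|\lambda|e^{t\re\lambda}\le\|Ae^{tA}\|$ with $t=1/|\re\lambda|$, or with $t\to\infty$ if $\re\lambda=0$.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Contractive semigroups}

\begin{theorem}\label{thm:sharp}
For each $p\in[1,\infty]\setminus\{2\}$ there are $c>0$ and a bounded operator $A$ on $L^p(\bbR;\bbR)$ which generates a contractive semigroup and satisfies
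\[
\|e^{(t+1)A}-e^{tA}\|\ge ct^{-1/\alpha},\qquad\|R(is,A)\|\ge c|s|^{-\alpha}
\]
for all large $t$ and all small real $s\ne0$.
\end{theorem}

Taking $T=e^A$, we see that Theorem \ref{thm:op} is optimal too. For $1<p<\infty$ we need a transport term together with a dissipation of order $\alpha>2$. Differential operators of order greater than two are not $L^p$-dissipative for $p\ne2$ \cite{LM}; see \cite{LS} for related results on fractional orders. We use a non-local operator instead.

In the following lemma, $1<p<2$, $\Phi(s):=|s|^p$, and $\nu$ is the measure $|y|^{-p-2}\,dy$ on $\{|y|>1\}$. Note that $\int y^2\,d\nu<\infty$.

\begin{lemma}\label{lem:neg}
There are $h\in(0,\frac12]$ and $c>0$ such that, for all $s\in\bbR$,
\begin{multline*}
G_h(s):=\int\Big[\Phi(s+y)-\frac{\Phi(s+h)+\Phi(s-h)}2\\
-\frac{y^2-h^2}2\cdot\frac{\Phi'(s+h)-\Phi'(s-h)}{2h}\Big]d\nu(y)\le-c(1+|s|)^{p-4}.
\end{multline*}
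\end{lemma}

\begin{proof}
As $G_h$ is even, let $s\ge0$.

(a) For $s>0$ put $G(s):=\int[\Phi(s+y)-\Phi(s)-\frac{y^2}2\Phi''(s)]\,d\nu(y)$, and let $W$ be the odd primitive of $\Phi$. The substitution $y=1/u$ gives
\[
\int\Phi(s+y)\,d\nu(y)=\int_{-1}^1|1+su|^p\,du=\frac{W(s+1)+W(s-1)}s.
\]
Computing the other two terms, we arrive at
\begin{align*}
sG(s)&=W(s+1)+W(s-1)-2W(s)-\Phi'(s)\\
&=\int_0^1(1-y)\big[\Phi'(s+y)+\Phi'(s-y)-2\Phi'(s)\big]\,dy.
\end{align*}
The last bracket is negative. For $0<y\le s$ this follows from strict concavity of $\Phi'$ on $[0,\infty)$. For $y>s$ it follows from $(y+s)^{p-1}-(y-s)^{p-1}\le(2s)^{p-1}<2s^{p-1}$. If $s\ge2$, the bracket is at most $-cy^2s^{p-3}$ by Taylor's formula. Since $G$ is continuous, for each $\rho>0$ there is $c_\rho>0$ with $G(s)\le-c_\rho s^{p-4}$ for $s\ge\rho$.

(b) The difference quotient in $G_h(s)$ is the mean of $\Phi''$ over $[s-h,s+h]$. If $s\le\rho$ and $h\le\rho\le\frac12$, we thus have $G_h(s)\le C-c\Phi''(2\rho)$, with constants depending only on $p$. Fix $\rho$ so small that this is at most $-1$.

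For $s\ge\rho$ and $h\le\rho/2$, Taylor's formula gives $|G_h(s)-G(s)|\le Ch^2s^{p-4}$. It remains to choose $h$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Let $\tau_yf:=f(\cdot+y)$. We shall find $A$ as a convolution with a finite real measure, whose symbol satisfies
\begin{equation}\label{eq:symbol}
\widehat A(\xi)=ic_1\xi+O(|\xi|^\alpha)\qquad(\xi\to0)
\end{equation}
for some real $c_1\neq0$. All values of the symbol belong to $\sigma(A)$. The resolvent estimate then follows with $\xi=s/c_1$. The other estimate follows from $\|e^{(t+1)A}-e^{tA}\|\ge|e^{t\lambda}(e^\lambda-1)|$ with $\lambda=\widehat A(t^{-1/\alpha})$.

For $p\in\{1,\infty\}$ take $A=\tau_1-I$. By duality it remains to treat $1<p<2$.

(b) Let $h$ be as in Lemma \ref{lem:neg}. Define
\[
E_y:=\tau_{-y}\Big(\frac{\tau_h+\tau_{-h}}2+y\,\frac{\tau_h-\tau_{-h}}{2h}\Big),\qquad\Delta_h:=\frac{\tau_{2h}+\tau_{-2h}-2I}{4h^2},
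\]
and
\begin{align*}
B_0&:=\int\Big(E_y-I+\frac{y^2-h^2}2\Delta_h\Big)d\nu(y),\\
B_1&:=E_{3h}-I-2(\tau_{2h}-I)+4(\tau_{-2h}-I)=-\tau_{-4h}+6\tau_{-2h}-3I-2\tau_{2h}.
\end{align*}
The integral converges strongly, and both operators are convolutions with finite real measures.

For real $f\in L^p(\bbR)$ put $a:=\tau_{-h}f$, $b:=\tau_hf$, $u:=\frac{a+b}2$ and $v:=\frac{b-a}{2h}$. Convexity of $\Phi$ and translation invariance give
\begin{gather*}
\langle(E_y-I)f,\Phi'(f)\rangle\le\int\Phi(u+yv)-\int\Phi(f),\qquad\int\Phi(f)=\int\Phi(a)=\int\Phi(b),\\
\langle(\tau_{2h}-I)f,\Phi'(f)\rangle=2h\int v\Phi'(a),\qquad\langle(\tau_{-2h}-I)f,\Phi'(f)\rangle=-2h\int v\Phi'(b).
\end{gather*}
By homogeneity of $\Phi$, it follows that
\[
\langle B_0f,\Phi'(f)\rangle\le\int_{\{v\ne0\}}|v|^pG_h(u/v),\qquad\langle B_1f,\Phi'(f)\rangle\le\int_{\{v\ne0\}}|v|^pH(u/v),
\]
where
\[
H(s):=\Phi(s+3h)-5\Phi(s-h)+4\Phi(s+h)-4h\Phi'(s-h)-8h\Phi'(s+h).
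\]
The last expression vanishes if $\Phi$ is replaced by a cubic polynomial. Hence $|H(s)|\le C(1+|s|)^{p-4}$ by continuity and Taylor's formula. By Lemma \ref{lem:neg}, $B_0$ is dissipative, and so is $A:=B_0+\varepsilon B_1$ for small $\varepsilon>0$. Both therefore generate contractive semigroups.

(c) We have $\widehat B_1(\xi)=-12ih\xi+O(|\xi|^3)$ and
\[
\widehat B_0(\xi)=\int\Big[\cos y\xi\,\cos h\xi+\frac yh\sin y\xi\,\sin h\xi-1-\frac{y^2-h^2}2\cdot\frac{\sin^2h\xi}{h^2}\Big]d\nu(y).
\]
In the bracket the terms of order at most three in $\xi$ cancel, and it is bounded by $C\min\{(y\xi)^4,(y\xi)^2\}$. Substituting $x=y|\xi|$ and using dominated convergence, we get
\begin{equation}\label{eq:limit}
\lim_{\xi\to0}\frac{\widehat B_0(\xi)}{|\xi|^\alpha}=-\int_\bbR\Big(1+\frac{x^2}2-\cos x-x\sin x\Big)\frac{dx}{|x|^{\alpha+1}}=:-c_0.
\end{equation}
Here $c_0>0$, since the function in parentheses vanishes at $0$ and has derivative $x(1-\cos x)$. As $\alpha<3$, this proves \eqref{eq:symbol}.
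\end{proof}

\subsection{Asymptotically contractive semigroups}

For this class Corollary \ref{cor:enc} gives every rate $t^{-\gamma}$ with $\gamma<1/\alpha$. If $p<\infty$, no better rate holds for the whole class.

\begin{example}
Let $p<\infty$, and let $r>0$ be any function with $r(t)=O(t^{-\gamma})$ for all $\gamma<1/\alpha$; for instance $r(t)=t^{-1/\alpha}$. We construct a uniformly asymptotically contractive semigroup, norm continuous for $t>0$, such that $\|e^{(t+1)A}-e^{tA}\|$ is not $O(r(t))$.

For $\beta\ge2$ and $t>0$ let $g_{\beta,t}$ have Fourier transform $e^{-t|\xi|^\beta}$. This transform depends continuously on $(\beta,t)$ in $H^1(\bbR)$, so $g_{\beta,t}$ depends continuously on $(\beta,t)$ in $L^1(\bbR)$. Convolution with $g_{\alpha,t}$ is contractive on $L^p(\bbR)$. For $p=1$ it is a Gaussian convolution. For $1<p<2$, \eqref{eq:limit} shows that its symbol is the pointwise limit of the multipliers $\exp(c_0^{-1}tn^\alpha\widehat B_0(\xi/n))$, which have norm at most $1$. For $p>2$ use duality.

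Put $\beta_n:=\alpha+1/n$, and choose $t_n\ge n$ such that $\xi_n:=t_n^{-1/\beta_n}\ge nr(t_n)$. Define $C_0$-semigroups on $L^p(\bbR)$ by
\[
T_n(t)f:=e^{-t/t_n}\,\tau_t(g_{\beta_n,t}*f)\qquad(t>0).
\]
By dilation invariance, $\|T_n(t)\|\le e^{-t/t_n}(1+\|g_{\beta_n,1}-g_{\alpha,1}\|_1)$. Hence the $\ell^p$-direct sum $(e^{tA})_{t\ge0}$ of these semigroups is uniformly asymptotically contractive. It is norm continuous for $t>0$, because the kernels of the $T_n(t)$ are equicontinuous in $t>0$ with respect to the $L^1$-norm. Evaluating the symbol of $T_n$ at $\xi_n$, we obtain
\[
\|e^{(t_n+1)A}-e^{t_nA}\|\ge e^{-2}\,|e^{i\xi_n-2/t_n}-1|\ge e^{-4}\sin\xi_n\ge c\,n\,r(t_n).
\]
\end{example}

\end{document}
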